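\documentclass[11pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{question*}{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}

\title[Cyclic symmetries of exotic spheres]{Cyclic symmetries of exotic spheres via James periodicity with finite coefficients}
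\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\ge5$ be a prime. The James period of a $D$-dimensional lens space is exponential in $D$. We prove that after smashing with the mod $p^j$ Moore spectrum it is at most $p^{j-1}D^{\theta}$, where $\theta=\log p/\log(p-2)$. The same bound holds for every oriented spherical fibration over every $D$-dimensional complex, and the exponent cannot be lowered below $1$. We use this to construct smooth $C_p$-actions on exotic spheres of arbitrary order. In particular, a homotopy sphere has such an action if its stable class is a multiple of a class of order $p^j$ in the $d$-th stem and its dimension is at least $4p^{j-1}(d+1)^\theta+3$. This is a partial answer to the question of whether every exotic sphere admits a smooth $C_p$-action.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

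Every finite cyclic group acts on the round sphere by rotations. An exotic sphere inherits these actions as a topological manifold, but they need not be smoothable. Hsiang and Hsiang asked whether every exotic sphere has a smooth circle action \cite{HH68}. The work of Bredon, Schultz and Stolz \cite{Bre67,Sch75,Sch85,Sto88} showed that questions of this kind depend on delicate information about the stable homotopy groups of spheres. Even the version for a group of prime order is open. It was recently put forward by Kuhn, Quigley and Wang.

\begin{question*}[\cite{KQW26}]
Let $p$ be an odd prime. Does every homotopy sphere of dimension at least $5$ admit a smooth faithful $C_p$-action?
\end{question*}

The link with homotopy theory is the $p$-local Pontryagin--Thom invariant
\[
\cP\colon\Theta_m\longrightarrow(\coker J_m)_{(p)}
\]
of Kervaire and Milnor \cite{KM63}. Kuhn, Quigley and Wang show that $\Sigma$ admits an action when $\cP(\Sigma)$ lifts to a suitable $C_p$-equivariant stable stem. They answer the Question affirmatively for $p\ge5$ and $m<2p^3-2p^2+2p-5$, for multiples of $\alpha_1$, and for all but finitely many members of each $v_n$-periodic family. They also suggest that an action should exist whenever $\cP(\Sigma)$ is decomposable.

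Their theorem on periodic families combines the Kahn--Priddy theorem with James periodicity, and the role of the former was anticipated by Schultz. We use the same strategy. Its limitation is the size of the James period. If a class is built from data of dimension $D$, the period is about $p^{D/(2p-2)}$, and the sphere must be large enough to contain that many copies of a nontrivial representation.

We replace this exponential threshold by a polynomial one, whose degree tends to $1$ as $p$ grows. \emph{We do not answer the Question in full}, and we prove the suggestion about decomposable classes only under the hypotheses of Theorem~\ref{thm:C}. The homotopy theory is described in Section~\ref{ss:homotopy}, and the group actions and the remaining cases in Section~\ref{ss:geometry}.

\subsection{Homotopy theory}\label{ss:homotopy}

Let $\xi$ be a stable spherical fibration of rank zero over a finite complex $X$. Some multiple $n\xi$ is trivial, so the Thom spectra $X^{n\xi}$ are periodic in $n$ \cite{Ati61}. For the standard line bundle over a lens space of dimension $D$ with fundamental group $C_p$, the order of $\xi$ is $p^{\lfloor D/(2p-2)\rfloor}$ \cite{KMT66}.

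The classes that concern us are torsion, so it is enough to trivialize $n\xi$ after smashing with a Moore spectrum $M_j=S/p^j$. This happens much sooner. Set
\[
\theta=\frac{\log p}{\log(p-2)}.
\]

\begin{thmx}[Theorem~\ref{thm:period} and Proposition~\ref{prop:sharp}]\label{thm:A}
Let $p\ge5$ and $j,D\ge1$.
\begin{enumerate}
\item There is a power $N\le p^{j-1}D^\theta$ of $p$ with the following property. For every connected complex $X$ of dimension at most $D$, every oriented $\xi$ over $X$, and every positive multiple $n$ of $N$, the unit $S\to M_j$ extends over $X^{n\xi}$. Consequently
\[
X^{n\xi}\wedge M_j\simeq X_+\wedge M_j.
\]
\item Every power $N$ of $p$ with this property exceeds $D/(2p-2)$.
\end{enumerate}
\end{thmx}

The proof imitates the identity $(1+x)^p\equiv1+x^p \pmod p$. A partially defined Thom class is raised to the $p$-th power, and we show that the result is defined on a range $p-2$ times as long.

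The Leibniz rule alone, used as in Hopkins--Smith \cite[\S3]{HS98}, would only double the range. To do better we use the cyclic symmetry of the $p$-th smash power, in the tradition of Toda and Nishida \cite{Tod68,Nis73}. The mod $p$ Moore spectrum is not a structured ring, but its $p$-fold product is cyclically invariant over the $(p-3)$-skeleton of $BC_p$. That skeleton is large enough to make $p-3$ successive obstructions vanish at once.

\begin{problem}
Determine the exact period with coefficients in $M_j$, and its analogues at the primes $2$ and $3$.
\end{problem}

\subsection{Geometry}\label{ss:geometry}

We call a smooth $C_p$-action on a homotopy sphere \emph{topologically linear} if it is equivariantly homeomorphic to a nontrivial orthogonal action. Our main theorem produces such actions from a factorization of the stable class.

\begin{thmx}[Theorem~\ref{thm:main}]\label{thm:B}
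Let $p\ge5$ and let $\Sigma$ be a homotopy $m$-sphere. Suppose that $\cP(\Sigma)$ is represented by a composite
\[
S^m\xrightarrow{\ g\ }\Sigma^\infty A\xrightarrow{\ f\ }S,
\]
where $A$ is a connected pointed finite complex of dimension at most $D$, with $D\ge1$, and $p^jg=0$. If
\[
m\ge4p^{j-1}D^\theta+3,
\]
then $\Sigma$ admits a smooth, topologically linear $C_p$-action.
\end{thmx}

The integer $j$ is arbitrary, so the theorem is not confined to spheres of order $p$. Products and periodic families come with factorizations of the required kind, and we obtain the following.

\begin{thmx}[Section~\ref{sec:applications}]\label{thm:C}
Let $p\ge5$. A homotopy $m$-sphere $\Sigma$ admits a smooth, topologically linear $C_p$-action in each of the following cases.
\begin{enumerate}
\item The class $\cP(\Sigma)$ is represented by a product $yw$, where $y$ has degree $d>0$, one of $y$ and $w$ is killed by $p^j$, and $m\ge4p^{j-1}(d+1)^\theta+3$.
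\item The class $\cP(\Sigma)$ is represented by a sum of products of two classes of positive degree, each product has a factor killed by $p$, and $m\le2p^{\lfloor p/4\rfloor}+2$. Here we exclude the dimensions $4p^i-1\le m\le4p^i+2$, $i\ge0$.
\item The class $\cP(\Sigma)$ belongs to a periodic family, and $m$ is at least the explicit polynomial bound of Proposition~\ref{prop:families}.
\end{enumerate}
\end{thmx}

Parts (1) and (2) are cases of the suggestion in \cite{KQW26}. For $p\ge17$, the range in part (2) goes beyond the cubic range known for all spheres. Part (3) is a polynomially effective form of \cite[Theorem G]{KQW26}.

\subsubsection{Indecomposable classes}
Theorem~\ref{thm:B} needs $D$ to be small compared with $m$. We know no way to find such a factorization for an arbitrary class.

\subsubsection{Classes of large order}
Our bounds also involve the order of $g$. For example, we cannot treat every product of two classes of order $p^2$ whose degrees are nearly equal.

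\begin{problem}
Can the dependence on $j$ be removed from Theorem~\ref{thm:B}?
\end{problem}

\subsection{Linear outline}
In Section~\ref{sec:thom} we study Thom classes with Moore coefficients and prove Theorem~\ref{thm:A}. In Section~\ref{sec:transfer} we combine them with the transfer to construct elements of equivariant stable stems. Section~\ref{sec:main} proves Theorem~\ref{thm:B}, and Section~\ref{sec:applications} proves Theorem~\ref{thm:C}.

\subsection{Conventions}
\begin{enumerate}
\item Throughout, $p\ge5$ is prime and all spectra are $p$-local. We write $S$ for the sphere spectrum, $M_j=S/p^j$ for $j\ge1$, and $M=M_1$.
\item For $v\ge0$ we put $L_v=(2p-3)(p-2)^v$.
\item We write $\lambda$ for the standard complex one-dimensional representation of $C_p$. We give $BC_p$ its usual cell structure, with one cell in each dimension.
\item Homotopy spheres have dimension $m\ge15$. Lower dimensions are covered by \cite[Theorem F]{KQW26}.
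\end{enumerate}

\section{Thom classes with Moore coefficients}\label{sec:thom}

This section proves the periodicity theorem. Fix a connected CW complex $X$, and let $\cC$ be the symmetric monoidal $\infty$-category of local systems of spectra on $X$. We regard a spectrum as a constant local system.

A \emph{line} is an object of $\cC$ whose fibers are equivalent to $S$. A stable spherical fibration $\xi$ of rank zero defines a line $\cL$ with colimit $X^\xi$. Maps from $\cL$ to a constant system $Q$ are the same as maps $X^\xi\to Q$.

\begin{definition}
Let $L\ge1$. A line $\cL$ is \emph{$(L,j)$-oriented} if there is a map
\[
\cL\longrightarrow(\tau_{<L}S)\wedge M_j
\]
whose restriction to a fiber generates $\pi_0((\tau_{<L}S)\wedge M_j)=\Z/p^j$. We call such a map a \emph{Thom class}.
\end{definition}

\begin{theorem}\label{thm:period}
Let $\xi$ be an oriented stable spherical fibration of rank zero over a connected complex $X$ with $\dim X\le L_v$. If $n$ is a positive multiple of $p^{v+j-1}$, then the unit $S\to M_j$ extends over $X^{n\xi}$, and $X^{n\xi}\wedge M_j\simeq X_+\wedge M_j$.
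\end{theorem}

The theorem rests on two propositions. The first raises the order of the coefficients and the second lengthens the range. Neither places any restriction on $\dim X$.

\begin{proposition}\label{prop:order}
If $\cL$ is $(L,j)$-oriented, then $\cL^{\wedge p}$ is $(L,j+1)$-oriented.
\end{proposition}

\begin{proposition}\label{prop:length}
If $\cL$ is $(L,1)$-oriented, then $\cL^{\wedge p}$ is $((p-2)L,1)$-oriented.
\end{proposition}

We defer their proofs to Sections~\ref{ss:order} and~\ref{ss:length}.

\subsection{Proof of Theorem~\ref{thm:period}}

We will repeatedly use the gap in the homotopy groups of the Moore spectrum.

\begin{lemma}\label{lem:gap}
Let $Y$ be a finite spectrum with cells of dimension at most $e$. The map
\[
[Y,M_j]\longrightarrow H^0(Y;\Z/p^j)
\]
is surjective if $e\le2p-3$ and bijective if $e\le2p-4$.
\end{lemma}

\begin{proof}
The fiber of $M_j\to H\Z/p^j$ has no homotopy below degree $2p-3$.
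\end{proof}

In particular, for $1\le r\le p$ there is a unique homotopy class $\mu_r\colon M_j^{\wedge r}\to M_j$ of degree one on the bottom cell. By uniqueness, it is invariant under permutations of the factors. Using $\mu_2$ and the multiplication on $\tau_{<L}S$, we see that a smash product of $(L,j)$-oriented lines is $(L,j)$-oriented.

\begin{proof}[Proof of Theorem~\ref{thm:period}]
Let $\cL$ be the line of $\xi$. Since $\tau_{<2p-3}S=H\Z_{(p)}$, the orientation of $\xi$ makes $\cL$ an $(L_0,1)$-oriented line. Apply Proposition~\ref{prop:length} $v$ times and then Proposition~\ref{prop:order} $j-1$ times. Taking products, we find that $\cL^{\wedge n}$ is $(L_v,j)$-oriented.

The fiber of $M_j\to(\tau_{<L_v}S)\wedge M_j$ is $L_v$-connective. The obstructions to lifting the Thom class to $M_j$ therefore lie in cohomology groups of $X$ of degree greater than $L_v$, and they vanish. After multiplying by a unit, we obtain $u\colon\cL^{\wedge n}\to M_j$ restricting to the unit on a fiber.

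The map $\mu_2(u\wedge1)\colon\cL^{\wedge n}\wedge M_j\to M_j$ is a homology isomorphism on each fiber, and hence an equivalence. Now take colimits over $X$.
\end{proof}

Given $D\ge1$, let $v$ be least with $D<L_v$. If $v\ge1$, then $L_{v-1}\le D$, so $(p-2)^v\le D$. The same inequality is clear if $v=0$. Hence
\begin{equation}\label{eq:size}
p^v=\bigl((p-2)^v\bigr)^\theta\le D^\theta .
\end{equation}
This proves Theorem~\ref{thm:A}(1). Part (2) follows from the next observation.

\begin{proposition}\label{prop:sharp}
Let $X$ be the $D$-skeleton of $BC_p$ and let $\xi=\lambda-2$. Let $p^r$ be the exact power of $p$ dividing $n>0$. If the unit $S\to M_j$ extends over $X^{n\xi}$, then $p^r>D/(2p-2)$.
\end{proposition}

\begin{proof}
The mod $p$ Thom class $U$ is pulled back from $M_j$, so $P^{p^r}U=0$. On the other hand,
\[
P^{p^r}U=\binom n{p^r}t^{(p-1)p^r}U,
\]
where $t$ is the Euler class of $\lambda$. The binomial coefficient is nonzero modulo $p$. So $t^{(p-1)p^r}=0$ in $H^*(X;\F_p)$, which forces $2(p-1)p^r>D$.
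\end{proof}

\subsection{Proof of Proposition~\ref{prop:order}}\label{ss:order}

Let $\Gamma\subset\Sigma_p$ be the cyclic group generated by a $p$-cycle $\sigma$. We use a separate letter for it because its role differs from that of the group which will act on spheres. An object with $\Gamma$-action is a local system on $B\Gamma$, and we may restrict it to a skeleton.

\begin{lemma}\label{lem:constant}
Let $\cL$ be a line. The $\cC$-valued local system $\cL^{\wedge p}$ on $B\Gamma$ is constant over the $(p-3)$-skeleton. In particular, $\sigma$ acts on $\cL^{\wedge p}$ by a map homotopic to the identity.
\end{lemma}

\begin{proof}
The action extends to the alternating group $A_p$, so it is classified by a map $BA_p\to B\Aut(\cL^{\wedge p})$. Since $\cL^{\wedge p}$ is invertible, $\Aut(\cL^{\wedge p})$ is the infinite loop space of maps $X\to GL_1(S)$. Its group of components is abelian, and its higher homotopy groups are $\Z_{(p)}$-modules.

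The group $A_p$ is perfect. The normalizer of $\Gamma$ in $A_p$ acts on $\Gamma$ through the subgroup of squares in $\F_p^\times$, which has order $(p-1)/2$. Hence $\widetilde H_i(A_p;\Z_{(p)})=0$ for $i\le p-3$. By obstruction theory, the map
\[
BA_p\longrightarrow\tau_{\le p-3}B\Aut(\cL^{\wedge p})
\]
is null. The classifying map therefore becomes null on any complex of dimension at most $p-3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:order}]
Write $R=\tau_{<L}S$, which is an $E_\infty$-ring, and let $x\colon\cL\to R\wedge M_j$ be a Thom class. Taking the $p$-th smash power and multiplying the copies of $R$ gives
\[
\bar x\colon\cL^{\wedge p}\longrightarrow R\wedge M_j^{\wedge p}.
\]
This map is $\Gamma$-equivariant, with trivial action on $R$. By Lemma~\ref{lem:constant}, $(1\wedge\sigma)\bar x\simeq\bar x$.

Consider the cofiber sequence $M\to M_{j+1}\to M_j\xrightarrow{\delta}\Sigma M$. By Lemma~\ref{lem:gap},
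\[
[M_j^{\wedge p},\Sigma M]=H^1(M_j^{\wedge p};\F_p).
\]
This is a free $\F_p[\Gamma]$-module of rank one, with basis dual to the $1$-cells. The class $\delta\mu_p$ is invariant, so it equals $\sum_{i=0}^{p-1}\nu\sigma^i$ for some $\nu\colon M_j^{\wedge p}\to\Sigma M$. Therefore
\[
(1\wedge\delta\mu_p)\bar x=p\,(1\wedge\nu)\bar x=0,
\]
because $p$ kills the identity of $M$. It follows that $(1\wedge\mu_p)\bar x$ lifts to $R\wedge M_{j+1}$. On a fiber, the lift reduces modulo $p^j$ to the $p$-th power of a unit, so it is a Thom class.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:length}}\label{ss:length}

An invariant map that factors through an induced object is a multiple of $p$. The next lemma extends this fact to objects with several induced layers, provided the map is invariant over a sufficiently large skeleton. Its first step is the standard nilpotence property of such objects, as in \cite{MNN17}.

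\begin{lemma}\label{lem:free}
Let $2\le\ell\le2p-4$ and let $B$ be the $\ell$-skeleton of $B\Gamma$. Let $W$ be an object of $\cC$ with $\Gamma$-action that has a finite filtration with $\ell$ layers, each induced from the trivial subgroup. Let $P,T\in\cC$, regarded as constant systems on $B$. For any maps
\[
P\longrightarrow W\longrightarrow T\wedge M
\]
of local systems on $B$, the composite is null at the base point of $B$.
\end{lemma}

\begin{proof}
Let $e\colon S^0\to\widetilde\Gamma$ be the map to the cofiber of $\Gamma_+\to S^0$. It is null nonequivariantly, so $U\wedge e$ is equivariantly null for every induced object $U$.

Suppose $W'\to W''\to W'''$ is a cofiber sequence in which $W'\wedge e^{\wedge a}$ and $W'''\wedge e^{\wedge b}$ are null. Then $W''\wedge e^{\wedge b}$ lifts to $W'\wedge\widetilde\Gamma^{\wedge b}$, so $W''\wedge e^{\wedge(a+b)}$ is null. By induction, $W\wedge e^{\wedge\ell}$ is null.

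Let $Z$ be the $\ell$-fold join of copies of $\Gamma$. It is a finite free $\Gamma$-complex of dimension $\ell-1$, its reduced homology is concentrated in that degree, and there is a cofiber sequence
\[
Z_+\longrightarrow S^0\xrightarrow{\ e^{\wedge\ell}\ }\widetilde\Gamma^{\wedge\ell}.
\]
Since $W\wedge e^{\wedge\ell}$ is null, our composite lifts over $B$ to a map $P\to T\wedge M\wedge Z_+$.

Put $Y=\lim_B\Sigma^\infty Z_+$. This is a finite spectrum with cells of dimension at most $\ell-1$. Let $\epsilon\colon Y\to S$ be evaluation at the base point of $B$ followed by the collapse $Z_+\to S^0$. As $B$, $Z$ and $M$ are finite, the lift is an element of
\[
\pi_0\bigl(\map_{\cC}(P,T)\wedge M\wedge Y\bigr),
\]
and $1\wedge1\wedge\epsilon$ carries it to the value of our composite at the base point. It is thus enough to prove that $M\wedge\epsilon$ is null. The cells of $M\wedge Y$ have dimension at most $\ell\le2p-4$. By Lemma~\ref{lem:gap}, we need only show that $\epsilon$ is zero on $H_0(-;\F_p)$.

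Let $C=C_*(Z;\F_p)$ and $H=\widetilde H_{\ell-1}(Z;\F_p)$. The map $\epsilon_*$ is the map of hypercohomology groups
\[
H^0(B;C)\longrightarrow H^0(B;\F_p)=\F_p
\]
induced by the augmentation. The triangle $C\to\F_p\to H[\ell]$ defines a class $\chi\in H^\ell(\Gamma;H)$, and $\epsilon_*=0$ exactly when $\chi$ is nonzero on $B$.

If $\chi$ were zero, then $\F_p$ would be a retract of $C$ in the derived category of $\F_p[\Gamma]$-modules. This is impossible, because $C$ is a bounded complex of free modules and $H^*(\Gamma;\F_p)$ is unbounded. Finally, restriction to the $\ell$-skeleton is injective on $H^\ell$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:length}]
Set $\ell=p-3$ and $k=p-2$, and let $B$ be the $\ell$-skeleton of $B\Gamma$. We work with decreasing filtrations indexed by $i\ge0$, under Day convolution. The Whitehead tower is lax symmetric monoidal, so
\[
R_i=\tau_{\ge iL}S
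\]
defines a filtered $E_\infty$-ring $R_\bullet$ with $R_0/R_i=\tau_{<iL}S$.

Let $x\colon\cL\to(R_0/R_1)\wedge M$ be a Thom class, and let $K_0$ be the pullback of $R_0\wedge M\to(R_0/R_1)\wedge M$ along $x$. The fiber of $K_0\to\cL$ is $K_1=R_1\wedge M$. Setting $K_i=0$ for $i\ge2$, we obtain a filtered object with a filtered map
\[
K_\bullet\longrightarrow R_\bullet\wedge M
\]
that induces $x$ on $\gr^0$. Its $p$-th power, followed by multiplication in $R_\bullet$, is a $\Gamma$-equivariant filtered map
\begin{equation}\label{eq:power}
K_\bullet^{\wedge p}\longrightarrow R_\bullet\wedge M^{\wedge p},
\end{equation}
where $\Gamma$ acts trivially on $R_\bullet$.

We next multiply the Moore spectra. The colimit over $B$ of the local system $M^{\wedge p}$ has cells of dimension at most $\ell+p=2p-3$. Its zeroth mod $p$ cohomology is $\F_p$, generated by a class that is nonzero on the bottom cell. By Lemma~\ref{lem:gap}, the map $\mu_p\colon M^{\wedge p}\to M$ extends to a map of local systems on $B$ with constant target. Composing with \eqref{eq:power} gives a filtered map over $B$,
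\[
\phi\colon K_\bullet^{\wedge p}\longrightarrow R_\bullet\wedge M.
\]
At the base point of $B$, the map $\gr^0\phi$ is the Thom class
\[
x^p\colon\cL^{\wedge p}\longrightarrow(R_0/R_1)\wedge M.
\]

The layers of the source are
\[
\gr^i\bigl(K_\bullet^{\wedge p}\bigr)\simeq\bigvee_{\substack{I\subset\{1,\dots,p\}\\|I|=i}}K_1^{\wedge I}\wedge\cL^{\wedge I^c}.
\]
For $0<i<p$, the group $\Gamma$ permutes the subsets $I$ freely, so this layer is induced from the trivial subgroup. The subquotient $W=\Fil^1/\Fil^k$ of $K_\bullet^{\wedge p}$ therefore has $k-1=\ell$ induced layers.

The obstruction to lifting $x^p$ to $(R_0/R_k)\wedge M$ is its composite with the boundary map to $\Sigma(R_1/R_k)\wedge M$. By naturality of boundary maps, this is the value at the base point of the composite
\[
\cL^{\wedge p}\xrightarrow{\ \partial\ }\Sigma W\xrightarrow{\ \phi\ }\Sigma(R_1/R_k)\wedge M
\]
of maps over $B$. The source is constant over $B$ by Lemma~\ref{lem:constant}, and the target is constant by construction. Lemma~\ref{lem:free} shows that the obstruction vanishes. Any lift of $x^p$ is a Thom class with values in $(\tau_{<kL}S)\wedge M$.
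\end{proof}

\begin{remark}
The factor $p-2$ comes from extending $\mu_p$ over $B$. Over the next skeleton the colimit of $M^{\wedge p}$ has cells of dimension $2p-2$, and the obstruction groups involve $\alpha_1\in\pi_{2p-3}M$.
\end{remark}

\section{Transfers and equivariant stable stems}\label{sec:transfer}

We now use Theorem~\ref{thm:period} to construct equivariant maps out of representation spheres. For an $m$-dimensional real representation $V$ of $C_p$, let
\[
\res_V\colon\pi_V^{C_p}(S)\longrightarrow\pi_m(S)
\]
be the forgetful map on $p$-local stable stems. It is well defined up to sign. The goal of this section is Proposition~\ref{prop:lift}.

Write $B_i$ for the $i$-skeleton of $BC_p$ and $E_i\subset EC_p$ for its preimage. We need the following form of the Kahn--Priddy theorem.

\begin{theorem}[\cite{KP72,Ada73}]\label{thm:KP}
The map $Q(BC_p)\to Q_0S^0$ induced by the transfer admits a section after localization at $p$. In particular, if $A$ is a connected pointed finite complex, then every map $\Sigma^\infty A\to S$ lifts through the transfer $\Sigma^\infty BC_{p+}\to S$.
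\end{theorem}

\begin{proposition}\label{prop:lift}
Let $A$ be a connected pointed finite complex with $\dim A<L_v$. Let $f\colon\Sigma^\infty A\to S$ and $g\colon S^m\to\Sigma^\infty A$ be maps with $p^jg=0$. Let $n\le m/2$ be a positive multiple of $p^{v+j-1}$, and put $V=\R^{m-2n}\oplus n\lambda$. Then $fg$ lies in the image of $\res_V$.
\end{proposition}

\begin{proof}
Write $L=L_v$. We construct three maps and compose them.

First, by Theorem~\ref{thm:KP} and cellular approximation, $f$ lifts through the transfer to $\Sigma^\infty(B_{L-1})_+$. The Adams isomorphism identifies this spectrum with the fixed point spectrum of $\Sigma^\infty(E_{L-1})_+$ \cite[Chapter II]{LMS86}. The lift thus corresponds to a $C_p$-map
\[
F\colon\Sigma^\infty A\longrightarrow\Sigma^\infty(E_{L-1})_+,
\]
where $C_p$ acts trivially on $A$. The underlying composite of $F$ with the collapse $(E_{L-1})_+\to S^0$ is $f$.

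Second, apply Theorem~\ref{thm:period} to $X=B_L$ and $\xi=\lambda-2$. The Thom spectrum $X^{n\xi}$ is the orbit spectrum of the free $C_p$-spectrum $(E_L)_+\wedge S^{n\lambda-2n}$. So we obtain a $C_p$-map
\[
u\colon(E_L)_+\wedge S^{n\lambda-2n}\longrightarrow M_j,
\]
with trivial action on $M_j$, whose underlying map restricts to the unit at a point of $E_L$. The inclusion $E_{L-1}\subset E_L$ is nonequivariantly null-homotopic. Hence the underlying map of the restriction of $u$ to $E_{L-1}$ is the collapse followed by the unit,
\[
\Sigma^\infty(E_{L-1})_+\longrightarrow S\longrightarrow M_j .
\]

Third, the Spanier--Whitehead dual of $M_j$ sits in a fiber sequence $M_j^\vee\to S\xrightarrow{p^j}S$ whose first map is dual to the unit. Since $p^jg=0$, the map $g$ lifts to
\[
\bar g\colon S^m\longrightarrow\Sigma^\infty A\wedge M_j^\vee .
\]
We regard $\bar g$ as a $C_p$-map for the trivial actions.

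Now $S^V=S^m\wedge S^{n\lambda-2n}$, and we may form the $C_p$-map
\begin{align*}
S^V&\xrightarrow{\ \bar g\ }\Sigma^\infty A\wedge S^{n\lambda-2n}\wedge M_j^\vee
\xrightarrow{\ F\ }(E_{L-1})_+\wedge S^{n\lambda-2n}\wedge M_j^\vee\\
&\xrightarrow{\ u\ }M_j\wedge M_j^\vee\xrightarrow{\ \mathrm{ev}\ }S .
\end{align*}
By the descriptions of the underlying maps of $F$ and $u$, its underlying map is $(f\wedge1)\bar g$ followed by $M_j^\vee\to S$. Up to sign, this is $fg$.
\end{proof}

\section{The main theorem}\label{sec:main}

To pass from equivariant stable stems to smooth actions, we use the realization theorem of Kuhn, Quigley and Wang.

\begin{theorem}[{\cite[Theorem B]{KQW26}}]\label{thm:KQW}
Let $p$ be odd, and let $V$ be an $m$-dimensional real representation of $C_p$ with
\[
4<2\dim V^{C_p}<m-1 .
\]
Suppose $x\in\pi_m(S)_{(p)}$ lies in the image of $\res_V$. Then every $\Sigma\in\Theta_m$ with $\cP(\Sigma)=[x]$ has a smooth $C_p$-action for which it is equivariantly homeomorphic to $S^V$.
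\end{theorem}

Here is the precise form of our main theorem. It also records which fixed point dimensions occur.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a homotopy $m$-sphere, $m\ge15$. Suppose that $\cP(\Sigma)$ is represented by $fg$, where $A$, $f$, $g$, $v$ and $j$ are as in Proposition~\ref{prop:lift}. Put $N=p^{v+j-1}$.
\begin{enumerate}
\item For each multiple $n$ of $N$ with
\[
\frac{m+1}4<n\le\frac{m-3}2,
\]
the sphere $\Sigma$ has a smooth, topologically linear $C_p$-action whose fixed set has codimension $2n$.
\item Such an $n$ exists if $2N+3\le m\le4N-2$, and also if $m\ge4N+3$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (1), put $V=\R^{m-2n}\oplus n\lambda$. The inequalities on $n$ say that $m-2n\ge3$ and $2(m-2n)<m-1$. These are the hypotheses on $V$ in Theorem~\ref{thm:KQW}, and Proposition~\ref{prop:lift} shows that $fg$ lies in the image of $\res_V$.

For (2), take $n=N$ in the first range. In the second range, let $n$ be the largest multiple of $N$ not exceeding $(m-3)/2$. Then $n\ge2N$, so
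\[
\tfrac32n\ge n+N>\tfrac12(m-3).
\]
Hence $n>(m-3)/3$. This is at least $(m+1)/4$ because $m\ge15$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $v$ be least with $D<L_v$. By \eqref{eq:size}, $N=p^{v+j-1}$ is at most $p^{j-1}D^\theta$. So $m\ge4N+3$, and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Applications}\label{sec:applications}

It remains to exhibit factorizations through small complexes. We treat products in Section~\ref{ss:products} and periodic families in Section~\ref{ss:families}.

\subsection{Decomposable classes}\label{ss:products}

\begin{lemma}\label{lem:products}
Let $x=\sum_iy_iw_i\in\pi_m(S)$ be a finite sum with $0<|y_i|\le d$. Suppose that for each $i$, one of $y_i$ and $w_i$ is killed by $p^j$. Then $x=fg$ for some maps
\[
g\colon S^m\to\Sigma^\infty A,\qquad f\colon\Sigma^\infty A\to S,
\]
where $A$ is a connected pointed finite complex, $\dim A\le d+1$, and $p^jg=0$.
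\end{lemma}

\begin{proof}
By taking wedges, we may assume that $x=yw$ is a single product with $|y|=d$. If $p^jw=0$, take $A=S^d$, $f=y$ and $g=w$. If $p^jy=0$, take $A=S^d\cup_{p^j}e^{d+1}$, let $f$ be an extension of $y$, and let $g$ be $w$ followed by the inclusion of the bottom cell. That inclusion is killed by $p^j$, and hence so is $g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}(1) and (2)]
Part (1) is Lemma~\ref{lem:products} together with Theorem~\ref{thm:B}.

For part (2), let $v$ be the largest integer with $2p^v+3\le m$. Then $m\le2p^{v+1}+2$. The hypothesis on $m$ gives $v<\lfloor p/4\rfloor$, so $4v+4\le p$.

Order the factors of each product so that $|y_i|\le m/2$. Lemma~\ref{lem:products} then gives a factorization with $j=1$ and
\[
\dim A\le p^{v+1}+2 .
\]
By Bernoulli's inequality,
\[
L_v=2p^{v+1}\Bigl(1-\frac3{2p}\Bigr)\Bigl(1-\frac2p\Bigr)^v\ge2p^{v+1}-(4v+3)p^v\ge p^{v+1}+p^v .
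\]
Thus $\dim A<L_v$ if $v\ge1$. If $v=0$, then $m\le2p+2<2(2p-3)$. All products of classes of positive degree vanish in this range, and we may take $A$ to be a point.

In either case Theorem~\ref{thm:main} applies with $N=p^v$, since the dimensions $4N-1\le m\le4N+2$ were excluded.
\end{proof}

\begin{remark}
Burklund proved that the $p$-torsion in the $d$-th stable stem has exponent $p^{o(d)}$ \cite{Bur22}. So Theorem~\ref{thm:C}(1) has a consequence with no hypothesis on orders. There is a function $m_0(d)=p^{o(d)}$ such that a homotopy sphere of dimension at least $m_0(d)$ admits a smooth faithful $C_p$-action whenever its class is a multiple of a class in the $d$-th stem, $d>0$.
\end{remark}

\subsection{Periodic families}\label{ss:families}

Let $F$ be a finite spectrum with cells in dimensions $0$ through $w$, and let $\varphi\colon\Sigma^dF\to F$ be a self-map with $d>0$. Given maps $b\colon S^r\to F$ and $a\colon F\to S^e$, consider the family
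\[
x_t=a\circ\varphi^t\circ b\in\pi_{td+r-e}(S).
\]
The Greek letter families have this form.

\begin{proposition}\label{prop:families}
Suppose that $p^jb=0$. Choose $s\ge0$ with $sd-e>w$, and put $D=sd-e+w$. Let $\Sigma$ be a homotopy $m$-sphere such that $\cP(\Sigma)$ is represented by $x_t$, where $t\ge s$. If
\[
m\ge4p^{j-1}D^\theta+3,
\]
then $\Sigma$ admits a smooth, topologically linear $C_p$-action.
\end{proposition}

\begin{proof}
Put $c=sd-e$. The cells of $\Sigma^cF$ lie in dimensions $c$ through $D$, and $D=c+w\le2c-1$. By the Freudenthal suspension theorem, $\Sigma^cF$ is $p$-locally the suspension spectrum of a connected finite complex $A$ of dimension at most $D$. Let $f$ and $g$ be the appropriate suspensions of $a\varphi^s$ and $\varphi^{t-s}b$. Then $x_t=fg$ and $p^jg=0$, so Theorem~\ref{thm:B} applies.
\end{proof}

This proves Theorem~\ref{thm:C}(3).

To see the size of the improvement, consider a family built on $F=S/(p^2,v_1^p)$ from a self-map inducing $v_2^{2p^2}$, with $b$ the inclusion of the bottom cell and $a$ the projection to the top cell. Families of this kind, which consist of elements of order $p^2$, go back to Oka \cite{Oka77}. Here $j=2$ and $e=w=2p^2-2p+2$. We may take $s=1$, so $D=4p^2(p^2-1)$.

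The integral James period for a lens space of this dimension is $p^{2p^2(p+1)}$. Proposition~\ref{prop:families} gives actions as soon as $m\ge4p(4p^4)^\theta+3$. This bound is $O(p^5)$ as $p\to\infty$.

\end{document}
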